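\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\K}{\mathcal{K}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[The wave equation with a nonlinear memory]{The critical exponent for the wave equation with a nonlinear memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the critical exponent for
\[ u_{tt}-\Delta u=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}|u(s,x)|^p\,ds,\qquad t>0,\ x\in\R^n, \]
where $n\ge2$ and $\beta\in(0,1)$. It is the largest of $(n+1)/(n-1-\beta)$, $1/(1-\beta)$, and the positive root of $(n-1)p^2-(n+1+2\beta)p-2=0$. At and below this value, no nontrivial compactly supported data have a global solution. Above it, small smooth compactly supported data have one, with no symmetry assumption. For $n\ge9$ the existence result needs a smoothness condition on $|u|^p$. This condition holds near the critical exponent whenever the quadratic equation determines it, and it can be dropped for regular memory kernels. We also find the exponent of the lifespan. Finally, we determine for which $\beta$ the critical exponent of the fractional diffusive equation jumps as its order reaches $2$. The main tool is a function space built on all the translates of the light cone.
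\end{abstract}

\keywords{Semilinear wave equation, nonlinear memory, fractional derivatives, critical exponents, Strauss exponent, weighted Strichartz estimates}
\subjclass[2020]{Primary 35L71; Secondary 35R11, 35B33, 35B44}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t^{1+\alpha}u-\Delta u=J^\beta(|u|^p),& t>0,\ x\in\R^n,\\
u(0,x)=\eps u_0(x),\\
u_t(0,x)=\eps u_1(x),
\end{cases}
\end{equation}
where $n\ge2$, $p>1$, $\alpha\in[0,1]$, $\beta\in(0,1)$ and $\eps>0$. The time derivative is taken in the sense of Caputo, the condition on $u_t$ is omitted if $\alpha=0$, and
\[ J^\beta f(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}f(s)\,ds. \]
Our main object is the hyperbolic endpoint $\alpha=1$:
\begin{equation}\label{eq:wave}
\Box u:=u_{tt}-\Delta u=J^\beta(|u|^p),\qquad (u,u_t)(0,\cdot)=\eps(u_0,u_1).
\end{equation}

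D'Abbicco, Ebert and Picon~\cite{DEP} studied \eqref{eq:CP} for $\beta=0$ and $\alpha\in(0,1)$, and found two critical exponents. They explained one of them as an effect of memory, by comparison with the case $\alpha=0<\beta$. They also observed that, as $\alpha\to1$, both exponents miss the critical exponent of the wave equation, because oscillations play no role for $\alpha<1$. Memory and oscillations act together in \eqref{eq:wave}, and we determine the outcome.

We will show that the threshold for \eqref{eq:wave} is
\begin{equation}\label{eq:pc}
p_c=\max\Bigl\{p_0(n,\beta),\ \frac{n+1}{n-1-\beta},\ \frac1{1-\beta}\Bigr\},
\end{equation}
where $p_0(n,\beta)$ is the positive root of
\[ (n-1)p^2-(n+1+2\beta)p-2=0. \]
Equivalently, $p>p_c$ if and only if $\beta<\beta_c(p):=\min\{\beta_S,\beta_K,\beta_M\}$, where
\[ \beta_S=\frac{(n-1)p-(n+1)}2-\frac1p,\qquad \beta_K=n-1-\frac{n+1}p,\qquad \beta_M=1-\frac1p. \]
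Put $\beta_*=1/4$ if $n=2$, and $\beta_*=4/(n+3)$ if $n\ge3$. Comparing the three functions gives
\begin{equation}\label{eq:table}
p_c=\begin{cases}
p_0(n,\beta)&\text{if }\beta\le\beta_*,\\
3/(1-\beta)&\text{if }\beta\ge\beta_*\text{ and }n=2,\\
1/(1-\beta)&\text{if }\beta\ge\beta_*\text{ and }n\ge3.
\end{cases}
\end{equation}

\subsection{Earlier work on critical exponents with and without memory}

For the heat equation, the critical exponent is $1+2/n$, as shown by Fujita~\cite{Fu}. Cazenave, Dickstein and Weissler~\cite{CDW} discovered that with the nonlinearity $J^\beta(|u|^p)$ it becomes
\[ \max\{1+2(1+\beta)/(n-2\beta),\ 1/(1-\beta)\}, \]
a value not predicted by scaling. Damped waves with the same nonlinearity were treated in~\cite{Fi,DA}, and time derivatives of order less than one in~\cite{ZL}. All these models have a diffusive behavior.

For $\Box u=|u|^p$, Kato~\cite{Ka} proved blow-up below $(n+1)/(n-1)$, but the critical value is the larger Strauss exponent $p_0(n,0)$~\cite{St}. The main steps toward this result are due to John~\cite{Jo}, Glassey~\cite{Gl}, Sideris~\cite{Si}, Yordanov and Zhang~\cite{YZ} and Zhou~\cite{Zh}. Global existence for $p_0(n,0)<p\le(n+3)/(n-1)$ in all dimensions was proved by Georgiev, Lindblad and Sogge~\cite{GLS}; see also~\cite{Ta}, and~\cite{LS} for larger powers.

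The closest work to ours is by Chen and Palmieri~\cite{CP}. They introduced $p_0(n,\beta)$ and proved blow-up for \eqref{eq:wave} when $p\le p_0(n,\beta)$, under sign assumptions on the data; see also~\cite{Ch}. Whether this exponent is critical remained open. We know of no global existence result for \eqref{eq:wave}.

\subsection{Results}

Weak solutions are defined in Section~\ref{sec:weak}. Our main result is the following.

\begin{theorem}\label{thm:global}
Let $p>p_c$, and assume that
\begin{equation}\label{eq:reg}
\frac{n-1}2-\frac2{p-1}<p.
\end{equation}
Let $u_0,u_1\in \mathcal C_c^\infty(\R^n)$. For all sufficiently small $\eps$, problem \eqref{eq:wave} has a global weak solution
\[ u\in L^r((0,\infty)\times\R^n)\cap\mathcal C([0,\infty),L^2),\qquad r=\max\Bigl\{p+1,\frac{(n+1)(p-1)}2\Bigr\}, \]
and it is the only weak solution in $L^r_\loc([0,\infty)\times\R^n)$.

The same holds if $J^\beta$ is replaced by the convolution in time with a kernel $g\in\mathcal C^n((0,\infty))$ such that
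\begin{equation}\label{eq:g}
|g^{(j)}(t)|\le L\,t^{\beta-1-j},\qquad 0\le j\le n,
\end{equation}
provided that $L\eps^{p-1}\le c_0$. Here $c_0>0$ does not depend on $g$.
\end{theorem}

\begin{remark}\label{rem:reg}
Condition \eqref{eq:reg} holds for all $p>1$ if $n\le8$. For $n\ge9$ it holds, for instance, if $p\le(n+1)/(n-3)$ or $p\ge(n-1)/2$. Hence, in every dimension, it holds near $p_c$ when $\beta\le4/(n+1)$, and in particular when $p_c=p_0(n,\beta)$. It reflects the limited smoothness of $|u|^p$, and similar restrictions occur without memory (see~\cite{LS,PT}). In Section~\ref{sec:regular} we remove it for kernels which are regular at $t=0$.
\end{remark}

The counterpart of Theorem~\ref{thm:global} includes the critical case and needs no sign assumption.

\begin{theorem}\label{thm:blow}
Let $1<p\le p_c$, and let $u_0,u_1\in L^1$ have compact support. If \eqref{eq:wave} has a global weak solution $u$, then $u\equiv0$, and so $u_0=u_1=0$.
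\end{theorem}

\begin{remark}
By \eqref{eq:table}, the exponent of Chen and Palmieri is critical if and only if $\beta\le\beta_*$.
\end{remark}

Let $T_\eps$ be the supremum of the times up to which a weak solution to \eqref{eq:wave} exists. We describe it for the subcritical powers above the Strauss exponent, where blow-up is caused by the memory.

\begin{theorem}\label{thm:life}
Let $p_0(n,0)<p<p_c$ satisfy \eqref{eq:reg}, and let $u_0,u_1\in\mathcal C_c^\infty$ with $\int u_1\,dx>0$. For every $\delta>0$ and all small $\eps$,
\[ c_\delta\,\eps^{-\frac{p-1}{\beta-\beta_c(p)}+\delta}\le T_\eps\le C\,\eps^{-\frac{p-1}{\beta-\beta_c(p)}}. \]
\end{theorem}

The case $\alpha<1$ is much simpler and follows from standard arguments. We include it for comparison. For $\alpha\in[0,1]$, let
\[ \hat p(\alpha)=1+\frac{2(1+\alpha+\beta)}{n(1+\alpha)-2(\alpha+\beta)},\qquad p_*(\alpha)=\max\Bigl\{\hat p(\alpha),\frac1{1-\beta}\Bigr\}. \]

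\begin{theorem}\label{thm:frac}
Let $\alpha\in[0,1)$ and $u_0,u_1\in L^1\cap L^\infty$, with $u_1=0$ if $\alpha+\beta\le1$. If $p>p_*(\alpha)$, then \eqref{eq:CP} has a bounded global weak solution for small $\eps$. If $p\le p_*(\alpha)$, then every global weak solution is zero.
\end{theorem}

\begin{remark}
Since $\hat p(1)=(n+1)/(n-1-\beta)$, we have $p_c=\max\{p_*(1),p_0(n,\beta)\}$. Thus the discontinuity at $\alpha=1$ noticed in~\cite{DEP} survives for $\beta<\beta_*$ and disappears for $\beta\ge\beta_*$. Also, the second critical exponent of~\cite{DEP}, due to $u_1$, is absent when $\alpha+\beta>1$.
\end{remark}

\subsection{Discussion of the three exponents and of the method}

This subsection is heuristic. Put $d=(n-1)/2$ and $p'=p/(p-1)$. By scaling, the integral of $|u|^p$ over $[0,T]\times\R^n$ has critical size $T^{n+1-(2+\beta)p'}$. Comparing this with a constant gives $\beta_K$. Comparing it with $T^{n-dp}$, the contribution of a free wave near the light cone, gives $\beta_S$.

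The third value is not related to scaling. After the wave has passed, the memory leaves a standing tail, of size $t^{\beta-1}$ at a fixed point $x$. Its $p$-th power is integrable in time only if $\beta<\beta_M$.

The same tail is the obstacle to global existence. Unless $u\equiv0$, the function $J^\beta(|u|^p)$ has infinite norm in the weighted spaces of~\cite{GLS}, whose weights are attached to a single cone. We let the vertex of the cone vary, and measure $|u|^p$ in the convex hull of all the translates of a weighted space. The tail is then a summable superposition of translates exactly when $\beta<\beta_M$. By linearity, the estimate of~\cite{GLS} is only needed for one translate at a time.

\subsection{Weak solutions and the linear problem}\label{sec:weak}

Let $J_*^\beta\psi(t)=\Gamma(\beta)^{-1}\int_t^\infty(\tau-t)^{\beta-1}\psi(\tau)\,d\tau$, with $J_*^0$ the identity. A weak solution to \eqref{eq:CP} on $[0,T)$ is a function $u\in L^p_\loc([0,T)\times\R^n)$ such that
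\begin{equation}\label{eq:weak}
\iint|u|^pJ_*^\beta\psi=\iint\Bigl((u-\eps u_0-\eps tu_1)\,\partial_t^2J_*^{1-\alpha}\psi-u\,\Delta\psi\Bigr)
\end{equation}
for all $\psi\in\mathcal C^2_c([0,T)\times\R^n)$. If $\alpha=1$, the data are supported in a ball $|x|\le R$, and we also require $u=0$ for $|x|>t+R$.

We extend solutions and kernels by zero to $t<0$. Let $E$ be the forward fundamental solution of $\Box$, and let $u^\lin$ be the free wave with data $\eps(u_0,u_1)$. Then \eqref{eq:wave}, with a general kernel $g$, is equivalent to
\begin{equation}\label{eq:int}
u=u^\lin+\K(|u|^p),\qquad \K G=E*(g*_tG).
\end{equation}
We use two known facts. The first is the classical bound, for $\mathcal C_c^\infty$ data,
\begin{equation}\label{eq:free}
|\partial_x^\gamma u^\lin(t,x)|\le C_\gamma\,\eps\,(1+t)^{-d}(1+|t-|x||)^{-d}.
\end{equation}
The second is the weighted Strichartz estimate.

\begin{theorem}[{\cite[Theorem 1.2]{GLS}}]\label{thm:GLS}
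Let $n\ge2$, $2\le q\le2(n+1)/(n-1)$, $\gamma_1<d-n/q$ and $\gamma_2>1/q$. If $F=0$ for $t-|x|\le1$, then
\[ \|(t^2-|x|^2)^{\gamma_1}E*F\|_{L^q}\lesssim\|(t^2-|x|^2)^{\gamma_2}F\|_{L^{q'}}. \]
\end{theorem}

Throughout, $\chi$ is a smooth even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\section{Linear estimates}\label{sec:linear}

In this section $0<\beta<\beta_c(p)$, the kernel $g$ satisfies \eqref{eq:g} with $L=1$, and
\begin{equation}\label{eq:extra}
\beta+1/p<d.
\end{equation}
For $n\ge3$, \eqref{eq:extra} follows from $\beta<\beta_M$. We set
\[ q=\min\Bigl\{p+1,\frac{2(n+1)}{n-1}\Bigr\},\qquad a_*=d-\frac nq,\qquad b=\frac1{pq}. \]
Then $q>2$, $pq'\ge q$ and $a_*\le1/q$. Moreover,
\[ (p+1)(a_*-b)>\beta. \]
Indeed, if $q=p+1$ the left-hand side equals $\beta_S$. Otherwise $a_*=1/q$, and it is at least $\beta_M$. We may therefore fix $a\in(b,a_*)$ so close to $a_*$ that
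\begin{equation}\label{eq:theta}
\theta:=a+b+1/q+\beta-2a_*<pa.
\end{equation}
Note that $pa>1/q$. Finally, let
\[ A=a+\frac n{pq'},\qquad \omega=\beta+1-n+A+\frac1p. \]
Using $pq'\ge q$, $1/p=b+1/(pq')$ and \eqref{eq:extra}, we get
\begin{equation}\label{eq:omega}
A<d,\qquad\omega<0,\qquad\omega+n/q\le\theta.
\end{equation}

\subsection{The function spaces}

For $1\le S\le T$, define the block
\[ B(T,S)=\{(t,x):\ |x|\le T,\ |t-|x||\le S\}. \]
An \emph{atom} is a sequence $h:\Z^{1+n}\to[0,\infty)$, supported in an integer translate of some $B(T,S)$, with
\[ \|h\|_{\ell^{q'}}\le T^{-pa}S^{-1/q}. \]
For sequences on $\Z^{1+n}$ we put
\[ \|h\|_Z=\inf\Bigl\{\sum_jc_j:\ |h|\le\sum_jc_jh_j,\ c_j\ge0,\ h_j\text{ atoms}\Bigr\},\qquad\|h\|_Y=\bigl\||h|^p\bigr\|_Z^{1/p}. \]
Thus $Z$ is a space of block type, and $Y$ is its $p$-convexification. Both norms are monotone and translation invariant, and $\|h\|_{\ell^{pq'}}\le\|h\|_Y$. Both satisfy the triangle inequality for countable sums. For $Y$ this follows from
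\[ \Bigl|\sum_jh_j\Bigr|^p\le\Bigl(\sum_j\lambda_j\Bigr)^{p-1}\sum_j\lambda_j^{1-p}|h_j|^p,\qquad\lambda_j=\|h_j\|_Y. \]
Young's inequality and homogeneity give $\||h_1|^{p-1}h_2\|_Z\le\|h_1\|_Y^{p-1}\|h_2\|_Y$.

For a function $v$ on $\R^{1+n}$, let
\[ [v]_s(z)=\|v\|_{L^s(z+[0,1)^{1+n})},\qquad\|v\|_{Y_s}=\|[v]_s\|_Y,\qquad\|v\|_{Z_s}=\|[v]_s\|_Z. \]
The exponent $r$ of Theorem~\ref{thm:global} satisfies $1/q'=1/q+(p-1)/r$ and $r\ge pq'$. Hence $Y_r\subset L^r$, and
\begin{equation}\label{eq:holder}
\bigl\||v|^{p-1}w\bigr\|_{Z_{q'}}\le\|v\|_{Y_r}^{p-1}\|w\|_{Y_q}.
\end{equation}
Real translations are uniformly bounded on $Y_s$ and $Z_s$, and convolutions with finite measures are bounded. Young's convolution inequality on pairs of unit cubes gives
\begin{equation}\label{eq:young}
\|\varphi*v\|_{Y_{s_2}}\lesssim\|[\varphi]_s\|_{\ell^1}\|v\|_{Y_{s_1}},\qquad1+\frac1{s_2}=\frac1s+\frac1{s_1}.
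\end{equation}

\begin{lemma}\label{lem:Y}
Fix $C\ge1$. Let $s\in\{q,q'\}$, $1\le S\le T$, $\lambda\ge1$ and $1\le\rho\le C\lambda$.
\begin{enumerate}
\item[(a)] If $v$ is supported in a translate of $B(CT,CS)$, then
\[ \|v\|_{Y_s}\lesssim T^aS^b\|v\|_{L^s},\qquad\|v\|_{Y_\infty}\lesssim T^AS^{1/p}\|v\|_{L^\infty}. \]
\item[(b)] If $v$ is supported in $\{|x|\le C\rho,\ |t|\le C\lambda\}$, then
\[ \|v\|_{Y_s}\lesssim(\lambda/\rho)^{1/p}\rho^{a+b+1/s}\|v\|_{L^\infty_tL^s_x},\qquad\|v\|_{Y_\infty}\lesssim(\lambda/\rho)^{1/p}\rho^{A+1/p}\|v\|_{L^\infty}. \]
\item[(c)] The function
\[ \Theta_\lambda=(1+|t|/\lambda)^{-d}(1+|t-|x||/\lambda)^{-d}\,1_{\{|x|\le t+C\lambda\}} \]
satisfies $\|\Theta_\lambda\|_{Y_\infty}\lesssim\lambda^{A+1/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the sequence $[v]_s^p$ is a multiple of one atom, so that $\|v\|_{Y_s}\lesssim T^aS^b\|[v]_s\|_{\ell^{pq'}}$. For $s\in\{q,q'\}$ we use $\ell^s\subset\ell^{pq'}$. For $s=\infty$ we use that the block meets $O(T^nS)$ unit cubes.

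In (b), cut the time interval into $O(\lambda/\rho)$ intervals $I$ of length comparable to $\rho$, with integer endpoints. Then $[v]_s^p=\sum_I[v1_I]_s^p$, and so $\|v\|_{Y_s}^p\le\sum_I\|v1_I\|_{Y_s}^p$. Apply (a) with $T=S=\rho$ to each term.

In (c), split into the dyadic regions $\lambda+|t|\approx T$, $\lambda+|t-|x||\approx S$. By (a), the norm is bounded by
\[ \sum_{T,S\ge\lambda}T^AS^{1/p}(TS/\lambda^2)^{-d}. \]
This is $O(\lambda^{A+1/p})$, since $A<d$ and $1/p<d$.
\end{proof}

The goal of this section is the following estimate.

\begin{theorem}\label{thm:linear}
If $G=0$ for $t<0$, then
\[ \|\K G\|_{Y_q}+\|g*_tG\|_{Y_{q'}}\le C\|G\|_{Z_{q'}}, \]
where $C$ does not depend on $g$.
\end{theorem}

\subsection{Estimate for a source supported in a block}

Fix $\gamma_1\in(a,a_*)$ and $\gamma_2\in(1/q,pa)$.

\begin{lemma}\label{lem:block}
If $F$ is supported in $B(T,S)$, then
\[ \|E*F\|_{Y_q}\lesssim S^{a+b+2/q-2a_*}(T/S)^{\gamma_2}\|F\|_{L^{q'}}. \]
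\end{lemma}

\begin{proof}
After a translation in time by $2S$, we have $S\le t-|x|\le3S$ and $t^2-|x|^2\lesssim TS$ on the support of $F$. We rescale by $S$ and apply Theorem~\ref{thm:GLS}. Since $2-(n+1)(1/q'-1/q)=2/q-2a_*$, we obtain
\[ \Bigl\|\Bigl(\frac{t^2-|x|^2}{S^2}\Bigr)^{\gamma_1}E*F\Bigr\|_{L^q}\lesssim S^{2/q-2a_*}(T/S)^{\gamma_2}\|F\|_{L^{q'}}. \]
The wave $E*F$ is supported in $t-|x|\ge S$. Split this set into the dyadic regions $t\approx T_1$, $t-|x|\approx S_1$, with $S\le S_1\le T_1$. The claim follows from Lemma~\ref{lem:Y}(a), because $b<a<\gamma_1$ gives
\[ \sum_{T_1,S_1\ge S}T_1^aS_1^b(T_1S_1/S^2)^{-\gamma_1}\lesssim S^{a+b}.\qedhere \]
\end{proof}

\subsection{Estimate for the kernel}

\begin{lemma}\label{lem:kernel}
Let $\mu\in(n-2,n)$, and let $\phi$ be supported in $[1/2,2]$, with $\|\phi\|_{\mathcal C^n}\le1$. Then $K=E*_t\phi$ is a function supported in $|x|\le t$, and there
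\[ |K(t,x)|\lesssim|x|^{-\mu}\,1_{\{t\le5\}}+(1+t)^{-d}(1+t-|x|)^{-d}. \]
\end{lemma}

\begin{proof}
Let $\rho=|x|>0$ and $\rho_1=\min\{\rho,1\}$. Recall that $E(\tau,x)=c_n(\tau+\rho)^{-d}\chi_+^{-d}(\tau-\rho)$. Here $\chi_+^{-d}$ is a homogeneous distribution of degree $-d$ and of order at most $n$, supported in $[0,\infty)$. We pair $E(\cdot,x)$ with $\phi(t-\cdot)$, and split the result by the cut-off $\chi((\tau-\rho)/\rho_1)$.

The part containing the singularity vanishes unless $t-\rho\le4$. By homogeneity it is $O(\rho_1^{1-d}\rho^{-d})$. This is $O(\rho^{2-n})$ for $\rho\le1$, and $O(\rho^{-d})$ for $\rho\ge1$.

The other part is bounded by a multiple of
\[ \int_{\{\tau\ge\rho+\rho_1,\ t-2\le\tau\le t\}}(\tau^2-\rho^2)^{-d}\,d\tau. \]
This is $O(\rho^{2-n}\log(5/\rho))$ if $\rho\le1$ and $t\le5$. Otherwise it is $O((1+t)^{-d}(1+t-\rho)^{-d})$.

Finally, $K(t,\cdot)$ has no singular part at $x=0$. Indeed, its Fourier transform $\int_0^\infty\phi(t-\tau)|\xi|^{-1}\sin(\tau|\xi|)\,d\tau$ tends to zero as $|\xi|\to\infty$.
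\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Suppose that $[G]_{q'}\le\sum c_jh_j$, with atoms $h_j$. Define $G_j=Gh_j/\sum_ic_ih_i$ on each unit cube, with $0/0=0$. Then $G=\sum c_jG_j$ in $L^{q'}$, and $[G_j]_{q'}\le h_j$. By linearity and translation invariance, it suffices to prove
\begin{equation}\label{eq:goal}
\|\K G\|_{Y_q}+\|g*_tG\|_{Y_{q'}}\lesssim T^{pa}
\end{equation}
for $G$ supported in $B(T,S)$ with $\|G\|_{L^{q'}}\le S^{-1/q}$.

Let $m(x)=\int|G(t,x)|\,dt$. It is supported in $|x|\le T$, and by H\"older's inequality
\[ \|m\|_{L^{q'}}\lesssim1,\qquad\|m\|_{L^1}\lesssim T^{n/q}. \]
We write $g=\sum_\lambda g_\lambda$, with $\lambda=S,2S,4S,\dots$, where
\[ g_S=g\,\chi(t/S),\qquad g_\lambda=g\,\bigl(\chi(t/\lambda)-\chi(2t/\lambda)\bigr)\quad\text{for }\lambda>S. \]
Let $F_\lambda=g_\lambda*_tG$. It is supported in $\{|x|\le T,\ |t-|x||\le3\lambda\}$. For $\lambda>S$ we have $|F_\lambda|\lesssim\lambda^{\beta-1}m(x)$, while $\|g_S\|_{L^1}\lesssim S^\beta$. In both cases,
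\[ \|F_\lambda\|_{L^{q'}}\lesssim\lambda^{\beta-1/q}. \]
We will use that $a+b+\beta-1/q\le\theta$, which follows from $a_*\le1/q$.

\medskip
\emph{Short delays: $\lambda\le T$.} Now $F_\lambda$ is supported in $B(3T,3\lambda)$. Lemmas~\ref{lem:block} and~\ref{lem:Y}(a) give
\[ \|E*F_\lambda\|_{Y_q}\lesssim\lambda^\theta(T/\lambda)^{\gamma_2},\qquad\|F_\lambda\|_{Y_{q'}}\lesssim T^a\lambda^{b+\beta-1/q}\le\lambda^\theta(T/\lambda)^a. \]
There are $O(\log(2T))$ such terms, and $\max\{\theta,\gamma_2,a\}<pa$. Their sum is therefore $O(T^{pa})$.

\medskip
\emph{Long delays: $\lambda>T$.} We show that these terms contribute $O(T^\theta)$. By Lemma~\ref{lem:Y}(b) with $\rho=T$,
\[ \|F_\lambda\|_{Y_{q'}}\lesssim(\lambda/T)^{1/p}T^{a+b+1/q'}\lambda^{\beta-1}\le(T/\lambda)^{\beta_M-\beta}\,T^\theta, \]
which is summable in $\lambda$.

To estimate $E*F_\lambda=(E*_tg_\lambda)*G$, choose $\mu=n-2+\delta$, with
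\[ 0<\delta<\frac2{n+1},\qquad\kappa:=\beta_M-\beta-\delta>0. \]
Then $\mu<2n/q$ and $\beta+1-n+\mu=-1/p-\kappa$. By scaling, $E*_tg_\lambda$ equals $\lambda^{\beta+1-n}K(t/\lambda,x/\lambda)$, where $K$ is a bounded multiple of a function as in Lemma~\ref{lem:kernel}. Since $G$ is supported in $|t|,|x|\le2\lambda$, we get $|E*F_\lambda|\lesssim v_\lambda+w_\lambda$, where
\[ v_\lambda=\lambda^{-1/p-\kappa}\,(|\cdot|^{-\mu}*m)(x)\,1_{\{|t|,|x|\le C\lambda\}},\qquad w_\lambda=\lambda^{\beta+1-n}\,T^{n/q}\,\Theta_\lambda. \]
By Lemma~\ref{lem:Y}(c) and \eqref{eq:omega},
\[ \sum_{\lambda>T}\|w_\lambda\|_{Y_\infty}\lesssim T^{n/q}\sum_{\lambda>T}\lambda^\omega\lesssim T^\theta. \]

It remains to consider the standing part $v_\lambda$. Young's inequality, with the kernel $|x|^{-\mu}\in L^{q/2}(|x|\le3T)$, gives
\[ \bigl\||\cdot|^{-\mu}*m\bigr\|_{L^q(|x|\le2T)}\lesssim T^{2n/q-\mu}. \]
Hence, by Lemma~\ref{lem:Y}(b),
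\[ \|v_\lambda1_{\{|x|\le2T\}}\|_{Y_q}\lesssim(\lambda/T)^{1/p}\,T^{a+b+1/q}\,\lambda^{-1/p-\kappa}\,T^{2n/q-\mu}=(T/\lambda)^\kappa\,T^\theta. \]
On a shell $\rho\le|x|\le2\rho$, with $\rho=2^jT$, $j\ge1$ and $\rho\le C\lambda$, we have $|\cdot|^{-\mu}*m\lesssim\rho^{-\mu}T^{n/q}$. The same lemma gives
\[ \|v_\lambda1_{\{\rho\le|x|\le2\rho\}}\|_{Y_\infty}\lesssim(\rho/\lambda)^\kappa\,\rho^\omega\,T^{n/q}. \]
Summing first in $\lambda$ and then in $\rho$, we obtain $O(T^{\omega+n/q})=O(T^\theta)$. By \eqref{eq:theta}, this proves \eqref{eq:goal}.\qed

\section{Proof of the global existence results}\label{sec:global}

Replacing $u$ by $L^{1/(p-1)}u$, we may take $L=1$ in Theorem~\ref{thm:global}. We assume \eqref{eq:extra} until Section~\ref{sec:young}, where the remaining case is treated.

\subsection{The iteration scheme}

We will find a space $X\subset Y_q\cap Y_r$ such that
\begin{equation}\label{eq:X}
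\|u^\lin\|_X\lesssim\eps,\qquad\|\K(|u|^p)\|_X\lesssim\|u\|_X^p.
\end{equation}
Theorem~\ref{thm:linear} and \eqref{eq:holder} also give
\[ \|\K(|u|^p-|v|^p)\|_{Y_q}\lesssim\bigl(\|u\|_X+\|v\|_X\bigr)^{p-1}\|u-v\|_{Y_q}. \]
For small $\eps$, the Picard iterates for \eqref{eq:int} are then $O(\eps)$ in $X$, hence in $L^r$, and they form a Cauchy sequence in $Y_q$. They are supported in $|x|\le t+R$. Since $r>p$, they converge in $L^p_\loc$ to a solution $u\in L^r$.

The source $g*_t|u|^p$ is locally in $L^{q'}$, and $L^{q'}(\R^n)\subset H^{-1}$. Therefore $u\in\mathcal C([0,\infty),L^2)$.

To prove uniqueness, let $u,v\in L^r_\loc$ be solutions which agree for $t\le t_0$. Theorem~\ref{thm:GLS}, translated in time by $R+1$, and H\"older's inequality give, for $\tau\le1$ and with norms on $[t_0,t_0+\tau]\times\R^n$,
\[ \|u-v\|_{L^q}\le C(t_0)\,\tau^\beta\,\bigl(\|u\|_{L^r}+\|v\|_{L^r}\bigr)^{p-1}\|u-v\|_{L^q}. \]
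So they agree a little beyond $t_0$, and hence everywhere.

If $p\le(n+3)/(n-1)$, then $r=q$, and we take $X=Y_q$. The first estimate in \eqref{eq:X} follows from \eqref{eq:free} and Lemma~\ref{lem:Y}(c). The second follows from Theorem~\ref{thm:linear} and \eqref{eq:holder}.

\subsection{Powers beyond $(n+3)/(n-1)$}

Now $q=2(n+1)/(n-1)$, and by \eqref{eq:reg},
\[ \sigma:=(n+1)\Bigl(\frac1q-\frac1r\Bigr)=d-\frac2{p-1}\in(0,p). \]
Let $u_N=P_Nu$, $N=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition in $x$, with $P_N$ localizing to $|\xi|\le2N$. We define
\[ \|u\|_X=\sum_N\bigl(N^\sigma\|u_N\|_{Y_q}+\|u_N\|_{Y_r}\bigr). \]
By \eqref{eq:free} and Lemma~\ref{lem:Y}(c), $\|P_Nu^\lin\|_{Y_\infty}\lesssim\eps N^{-k}$ for every $k$. This gives the first estimate in \eqref{eq:X}. The second needs two lemmas.

\begin{lemma}\label{lem:bern}
If $G=0$ for $t<0$, then $\|\K G\|_X\lesssim\sum_NN^\sigma\|G_N\|_{Z_{q'}}$.
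\end{lemma}

\begin{proof}
Let $w=\K G_N$ and $F=g*_tG_N$, so that $\partial_t^2w=\Delta w+F$. The function $\psi(t)=t_+\chi(t)$ satisfies $\psi''=\delta_0-\phi$, with $\phi\in\mathcal C_c^\infty$. Hence
\[ w=N\phi(N\cdot)*_tw+N^{-1}\psi(N\cdot)*_t(\Delta w+F). \]
Both $w$ and $F$ have spatial frequencies $|\xi|\le2N$. Inserting a smooth frequency cut-off, we get
\[ w=N^{n+1}A_1(N\cdot)*w+N^{n-1}A_2(N\cdot)*F, \]
where $A_1,A_2$ are fixed bounded functions on $\R^{1+n}$ with rapid decay. Since $(n+1)(1/q'-1/q)=2$, \eqref{eq:young} yields
\[ \|w\|_{Y_r}\lesssim N^\sigma\bigl(\|w\|_{Y_q}+\|F\|_{Y_{q'}}\bigr). \]
We conclude by Theorem~\ref{thm:linear}.
\end{proof}

The next lemma is a pointwise form of the chain rule for powers (compare~\cite[Section 5.4]{RS}). Let $\varphi_N(x)=N^n(1+N|x|)^{-n-1}$, and put
\[ u_M^*=\varphi_M*_x|u_M|,\qquad U=\sum_Mu_M^*,\qquad V_N=\sum_M\min\{1,(M/N)^p\}\,u_M^*. \]

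\begin{lemma}\label{lem:chain}
We have $|P_N(|u|^p)|\lesssim\varphi_N*_x(U^{p-1}V_N)$.
\end{lemma}

\begin{proof}
By frequency localization, $|\partial_x^\gamma u_M(x+y)|\lesssim M^{|\gamma|}u_M^*(x)$ for $|y|\lesssim1/M$. In particular $|u|\lesssim U=V_1$, which settles the case $N=1$.

Let $N\ge2$ and $v=\sum_{M\le N}u_M$. Since $\bigl||u|^p-|v|^p\bigr|\lesssim U^{p-1}V_N$, it suffices to consider $P_N(|v|^p)$. Let $k=\lfloor p\rfloor+1$, and let $D_i$ be the difference operator with step $e_i/N$. We may write $P_N=\sum_{i=1}^nT_iD_i^k$, where the convolution kernels of the $T_i$ are $O(\varphi_N)$. To see this, split the symbol of $P_N$ into pieces on which $|\xi_i|\approx N$, and divide by $(e^{i\xi_i/N}-1)^k$. It remains to show that
\begin{equation}\label{eq:diff}
\bigl|D_i^k(|v|^p)(x)\bigr|\lesssim(U\zeta)^p,\qquad\zeta:=(V_N/U)^{1/p}\le1,
\end{equation}
where $U$ and $\zeta$ are evaluated at $x$.

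On the segment $I=[x,x+ke_i/N]$, H\"older's inequality gives, for $0\le j\le k$,
\[ N^{-j}|\partial_i^jv|\lesssim\sum_{M\le N}(M/N)^ju_M^*(x)\le U\zeta^{\min\{j,p\}}. \]
In particular, $v$ oscillates by at most $C_0U\zeta$ on $I$. If $|v(x)|\le2C_0U\zeta$, then \eqref{eq:diff} follows at once.

Otherwise $U\zeta\lesssim|v|\lesssim U$ on $I$. By Fa\`a di Bruno's formula, $N^{-k}\partial_i^k(|v|^p)$ is bounded on $I$ by a sum of terms
\[ |v|^{p-l}\,U^l\,\zeta^{\min\{j_1,p\}+\dots+\min\{j_l,p\}},\qquad j_1+\dots+j_l=k,\quad j_1,\dots,j_l\ge1. \]
The exponent of $\zeta$ is at least $\max\{l,p\}$. We use $|v|\lesssim U$ if $l\le p$, and $|v|\gtrsim U\zeta$ if $l>p$. In both cases the term is $O((U\zeta)^p)$.
\end{proof}

Lemma~\ref{lem:chain} and \eqref{eq:holder} give
\[ \|P_N(|u|^p)\|_{Z_{q'}}\lesssim\|u\|_X^{p-1}\sum_M\min\{1,(M/N)^p\}\,\|u_M\|_{Y_q}. \]
We multiply by $N^\sigma$ and sum in $N$, using $0<\sigma<p$. Then Lemma~\ref{lem:bern} gives the second estimate in \eqref{eq:X}. This proves Theorem~\ref{thm:global} under assumption \eqref{eq:extra}.

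\subsection{The remaining case in dimension two, and the case $\alpha<1$}\label{sec:young}

Here no oscillation is needed. Let $W=L^p\cap L^\infty(\R^n)$ and $X_0=L^p_tW\cap L^\infty_tW$, with $t\in(0,\infty)$.

\begin{lemma}\label{lem:easy}
Assume that $t\mapsto\|K(t,\cdot)\|_{L^1+L^p}$ belongs to $L^p\cap L^\infty(0,\infty)$. If $\|v\|_{X_0}$ is small, then $u=v+K*|u|^p$ has a solution in $X_0$.
\end{lemma}

\begin{proof}
We have $(L^1+L^p)*(L^1\cap L^\infty)\subset W$. Hence convolution with $K$ maps $L^1_t(L^1\cap L^\infty)$ into $X_0$. Moreover,
\[ \bigl\||u|^p-|w|^p\bigr\|_{L^1_t(L^1\cap L^\infty)}\lesssim\bigl(\|u\|_{X_0}+\|w\|_{X_0}\bigr)^{p-1}\|u-w\|_{X_0}. \]
The contraction principle applies.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:global}]
If \eqref{eq:extra} fails, then $n=2$ and $1/2-1/p\le\beta<1-3/p$. In particular $p>4$. By \eqref{eq:free}, $\|u^\lin(t,\cdot)\|_W\lesssim\eps(1+t)^{-1/2+1/p}$, and so $\|u^\lin\|_{X_0}\lesssim\eps$.

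Since $E=(2\pi)^{-1}(t^2-|x|^2)_+^{-1/2}$, the kernel $K=E*_tg$ satisfies $|K|\le t^{\beta-1}H(|x|/t)$. Here $H(\rho)=0$ for $\rho\ge1$, and otherwise
\[ H(\rho)=\int_\rho^1(1-\tau)^{\beta-1}(\tau^2-\rho^2)^{-1/2}\,d\tau\lesssim(1-\rho)^{\beta-1/2}\log(2/\rho). \]
Choose $p_1\in(3/(1-\beta),p)$. Then $p_1(1/2-\beta)<1$, and therefore
\[ \|K(t,\cdot)\|_{L^1}\lesssim t^{1+\beta},\qquad\|K(t,\cdot)\|_{L^{p_1}}\lesssim t^{\beta-1+2/p_1}. \]
The last exponent is less than $-1/p$, and $L^{p_1}\subset L^1+L^p$. Lemma~\ref{lem:easy} gives a solution in $X_0\subset L^r$. Continuity and uniqueness follow as before.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem~\ref{thm:frac}]
Let $\vartheta=(1+\alpha)/2$, and define by means of the Mittag-Leffler functions
\[ G_\nu(t,\cdot)=t^{\nu-1}\,\mathfrak F^{-1}\bigl(E_{1+\alpha,\nu}(-t^{1+\alpha}|\xi|^2)\bigr). \]
By the representation formula in~\cite{DEP} and the identity $J^\beta G_\nu=G_{\nu+\beta}$, it is enough to solve
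\[ u=\eps\,G_1*_xu_0+\eps\,G_2*_xu_1+G_{1+\alpha+\beta}*|u|^p. \]
Only indices $\nu\in[1,1+\alpha+\beta]$ occur, by our assumption on $u_1$.

Since $\alpha<1$, we have $|E_{1+\alpha,\nu}(z)|\lesssim(1+|z|)^{-1}$ in a sector around the negative axis~\cite[Theorem 1.6]{Po}. By Cauchy's estimates, $E_{1+\alpha,\nu}(-|\xi|^2)$ is a smooth symbol of order $-2$. Hence $G_\nu(1,x)$ decays rapidly, and it is $O(|x|^{2-n-\delta})$ for every $\delta>0$. Also,
\[ G_\nu(t,x)=t^{\nu-1-n\vartheta}G_\nu(1,x/t^\vartheta). \]
For $t\le1$, the $L^1$ norm is bounded. For $t\ge1$, we use the $L^1$ norm on $|x|\le1$ and the $L^p$ norm on $|x|\ge1$, and find
\[ \|G_\nu(t,\cdot)\|_{L^1+L^p}\lesssim t^{\alpha+\beta-n\vartheta/p'}+t^{\beta-1+\delta}\log(2t). \]
If $p>p_*(\alpha)$ and $\delta$ is small, this belongs to $L^p\cap L^\infty(1,\infty)$. So the linear part is $O(\eps)$ in $X_0$, and Lemma~\ref{lem:easy} applies.
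\end{proof}

\section{Proof of the nonexistence results}\label{sec:blow}

We use the test function method~\cite{MP}. Its adaptation to memory terms in Section~\ref{sec:K} is standard (see~\cite{Fi,DA}). The test functions in Section~\ref{sec:S} come from~\cite{YZ,ZH,ISW}.

\subsection{The range $p\le p_*(\alpha)$}\label{sec:K}

Let $\alpha\in[0,1]$, and let $u$ be a global weak solution. For $\eta_\ell(t)=(1-t/T)_+^\ell$ we have
\[ J_*^\beta\eta_\ell=c_1T^\beta\eta_{\ell+\beta},\qquad\partial_t^2J_*^{1-\alpha}\eta_\ell=c_2T^{-1-\alpha}\eta_{\ell-1-\alpha},\qquad c_1,c_2>0. \]
Take $\ell=3p'$ and $0<\rho\le T^{(1+\alpha)/2}$, and insert $\psi=\eta_\ell(t)\chi(|x|/\rho)^\ell$ in \eqref{eq:weak}. With $\Psi=\eta_{\ell+\beta}\,\chi(|x|/\rho)^\ell$, we get
\begin{equation}\label{eq:test1}
\iint|u|^p\Psi\lesssim D(T)+T^{-\beta}\rho^{-2}\iint|u|\,\Psi^{1/p},
\end{equation}
where
\[ D(T)=\eps T^{-\alpha-\beta}\|u_0\|_{L^1}+\eps T^{1-\alpha-\beta}\|u_1\|_{L^1}. \]
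Under the assumptions of Theorem~\ref{thm:blow} or Theorem~\ref{thm:frac}, $D(T)\to0$ as $T\to\infty$. By Young's inequality,
\begin{equation}\label{eq:test2}
\iint|u|^p\Psi\lesssim D(T)+Q,\qquad Q=T^{1-\beta p'}\rho^{n-2p'}.
\end{equation}

If $p\le\hat p(\alpha)$, take $\rho=T^{(1+\alpha)/2}$. Then $Q$ stays bounded as $T\to\infty$, so that $u\in L^p(\Omega)$, with $\Omega=(0,\infty)\times\R^n$. If $p\le1/(1-\beta)$, then $Q$ stays bounded for every fixed $\rho$, so that $u\in L^p((0,\infty)\times\{|x|\le\rho\})$ for every $\rho$. In this case we fix $\rho$ and let $\Omega=(0,\infty)\times\{|x|\le2\rho\}$.

In both cases we return to \eqref{eq:test1}. For any compact set $\mathcal O$, its last term is bounded by a multiple of
\[ T^{-\beta}\rho^{-2}\|u\|_{L^1(\mathcal O)}+Q^{1/p'}\|u\|_{L^p(\Omega\setminus\mathcal O)}. \]
Letting $T\to\infty$ and then enlarging $\mathcal O$, we find that $\iint|u|^p\Psi\to0$. Hence $u\equiv0$. This completes the proof of Theorem~\ref{thm:frac}, and proves Theorem~\ref{thm:blow} for $p\le p_*(1)$.

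\subsection{The range $p_*(1)<p\le p_0(n,\beta)$}\label{sec:S}

Now $\alpha=1$ and $\beta\ge\beta_S$. Suppose that $u\not\equiv0$ is a global weak solution, and let
\[ M(T)=\int_{T/2}^T\int|u|^p\,dx\,dt. \]
Since $p>\hat p(1)$, the exponent $n+1-(2+\beta)p'$ is positive. We apply \eqref{eq:test2} with $2T$ in place of both $T$ and $\rho$. For large $T$, this gives
\begin{equation}\label{eq:upper}
M(T)\lesssim T^{n+1-(2+\beta)p'}=T^{n-dp-p'(\beta-\beta_S)}.
\end{equation}

Let $\Phi$ be a smooth solution to $\Box\Phi=0$ near the cone $|x|\le t+R$. We may use $\psi=\chi(2t/T)\Phi$ as a test function, after cutting it off outside this cone. Then \eqref{eq:weak} reads
\begin{equation}\label{eq:test3}
\eps\int(u_1\Phi-u_0\Phi_t)(0,x)\,dx+\iint|u|^pJ_*^\beta\psi=\iint u\,\Box\psi.
\end{equation}
Here $\Box\psi$ is supported in $T/2\le t\le T$, and $|\Box\psi|\lesssim T^{-1}|\Phi_t|+T^{-2}|\Phi|$.

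Let $\phi(x)$ be the mean of $e^{x\cdot\xi}$ over $|\xi|=1$, so that $1\le\phi(x)\lesssim(1+|x|)^{-d}e^{|x|}$. Put
\[ \Phi_\lambda=e^{-\lambda(t+R+1)}\phi(\lambda x),\qquad s=t+R+1-|x|. \]
On the cone we have $s\ge1$ and
\begin{equation}\label{eq:Phi}
e^{-\lambda(t+R+1)}\le\Phi_\lambda\lesssim e^{-\lambda s/2}(1+\lambda t)^{-d}.
\end{equation}

First take $\Phi=\Phi_\lambda$, with $\lambda\le1$. The data term in \eqref{eq:test3} is bounded uniformly in $\lambda$. As $T\to\infty$, the second term increases to
\[ \lambda^{-\beta}\iint|u|^p\Phi_\lambda\ge\lambda^{-\beta}\iint|u|^pe^{-t-R-1}. \]
Hence we can fix $\lambda$ so small that the left-hand side of \eqref{eq:test3} is at least $1$ for large $T$. This is how the memory replaces a sign assumption. By \eqref{eq:Phi}, the $L^{p'}$ norm of $\Box\psi$ on the cone is $O(T^{-1-d+n/p'})=O(T^{-(n-dp)/p})$. H\"older's inequality gives
\begin{equation}\label{eq:lower}
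M(T)\gtrsim T^{n-dp}
\end{equation}
for large $T$. If $\beta>\beta_S$, this contradicts \eqref{eq:upper}.

Now let $\beta=\beta_S$, so that $M(T)\approx T^{n-dp}$ for large $T$. The number $\nu=d-1/p$ is positive, and $\nu-\beta=n-dp$. Take
\[ \Phi=\int_0^\infty\lambda^{\nu-1}\Phi_\lambda\,d\lambda. \]
By \eqref{eq:Phi}, on the cone and for $t\ge1$,
\[ \Phi\approx t^{-\nu},\qquad|\Phi_t|\lesssim t^{-d}s^{-1/p'}. \]
Thus $|\Box\psi|\lesssim T^{-1-d}s^{-1/p'}$, and the right-hand side of \eqref{eq:test3} is at most
\[ C\,M(T)^{1/p}\,T^{-(n-dp)/p}(\log T)^{1/p'}\lesssim(\log T)^{1/p'}. \]
On the other hand, let $1\le t\le T/4$. Keeping only the interval $[t,2t]$ in the integral which defines $J_*^\beta\psi$, we get
\[ J_*^\beta\psi\gtrsim t^{\beta-\nu}=t^{-(n-dp)}. \]
By \eqref{eq:lower}, each large dyadic time interval below $T/4$ contributes a fixed positive amount to the left-hand side of \eqref{eq:test3}. That side is therefore at least $c\log T-C$, a contradiction. Theorem~\ref{thm:blow} is proved.

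\subsection{Proof of Theorem~\ref{thm:life}}

The assumptions on $p$ mean that $0<\beta_c(p)<\beta$.

For the lower bound, let $0<\beta'<\beta_c(p)$. The kernel $g(t)=\Gamma(\beta)^{-1}t^{\beta-1}\chi(t/T)$ satisfies \eqref{eq:g} with $\beta'$ in place of $\beta$, and with $L=CT^{\beta-\beta'}$. By Theorem~\ref{thm:global}, the problem with this kernel has a global solution if $T^{\beta-\beta'}\eps^{p-1}$ is small. That solution solves \eqref{eq:wave} on $[0,T)$. It remains to take $\beta'$ close to $\beta_c(p)$.

For the upper bound, fix $\lambda$ so small that $\int(u_1+\lambda u_0)\phi(\lambda x)\,dx>0$. Then \eqref{eq:test3}, with $\Phi=\Phi_\lambda$, gives
\[ M(T)\gtrsim\eps^pT^{n-dp},\qquad1\le T<T_\eps. \]
If $\rho\ge R$ and $T$ is large, independently of $\eps$, then the data contribute to \eqref{eq:test1} with the favorable sign, because $\int(u_1+\ell u_0/T)\,dx>0$. So \eqref{eq:test2} holds without $D(T)$. We use it in three ways:
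\begin{align*}
\eps^p&\lesssim M(1)\lesssim T^{-p'(\beta-\beta_M)}&&(\rho=R+1),\\
\eps^p&\lesssim M(1)\lesssim T^{-p'(\beta-\beta_K)}&&(\rho=T),\\
\eps^p&\lesssim T^{dp-n}M(T/2)\lesssim T^{-p'(\beta-\beta_S)}&&(\rho=T).
\end{align*}
Hence $T^{\beta-\beta_c(p)}\lesssim\eps^{1-p}$ for all large $T<T_\eps$.\qed

\section{Concluding remarks}

\subsection{Regular kernels in any dimension}\label{sec:regular}

Condition \eqref{eq:reg} comes from the behavior of the kernel at $t=0$, while $p_c$ is determined by its tail. The next result makes this precise.

\begin{proposition}
Replace $J^\beta$ in \eqref{eq:wave} by the convolution with $g(t)=t^k(1+t)^{\beta-1-k}$, where $k=n+3$. Then Theorem~\ref{thm:blow} remains true. Moreover, for every $n\ge2$ and every $p>p_c$, data in $\mathcal C_c^\infty$ have a bounded global solution if $\eps$ is small.
\end{proposition}

\begin{proof}
For $T\ge1$ we have $g(t)\gtrsim T^{\beta-1-k}t^k$ on $[0,T]$. So the transpose of the convolution with $g$ maps $\eta_\ell$ to a function which is at least $cT^\beta\eta_{\ell+k+1}$. Section~\ref{sec:K} applies with $\ell=(k+3)p'$ and $\Psi=\eta_{\ell+k+1}\chi(|x|/\rho)^\ell$. Section~\ref{sec:S} uses only that $g\ge0$, that $\int_0^\infty ge^{-\lambda t}dt\to\infty$ as $\lambda\to0$, and that $\int_0^tg\gtrsim t^\beta$ for $t\ge1$.

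For the existence part we may assume \eqref{eq:extra}, by Section~\ref{sec:young}. Let $G=0$ for $t<0$, and put $F=g*_tG$ and $w=E*F$. For $j\le k$, the distributional derivative $g^{(j)}$ is a function satisfying \eqref{eq:g}, and $|g^{(j)}|\lesssim(1+t)^{\beta-1}$. Hence Theorem~\ref{thm:linear} gives
\[ \|\partial_t^jw\|_{Y_q}+\|\partial_t^jF\|_{Y_\infty}\lesssim\|G\|_{Z_\infty},\qquad j\le k. \]
For the second term we used $|\partial_t^jF(t,x)|\lesssim J^\beta\tilde G(t+1,x)$, where $\tilde G$ is the step function equal to $[G]_\infty$ on each unit cube. Indeed, this bound holds with the left-hand side replaced by its supremum over the unit cube containing $(t,x)$.

Let $l=\lceil n/4\rceil$. Iterating the identity $(1-\Delta)w=F+(1-\partial_t^2)w$, we get
\[ w=\sum_{j<l}(1-\Delta)^{-j-1}(1-\partial_t^2)^jF+(1-\Delta)^{-l}(1-\partial_t^2)^lw. \]
The Bessel kernels are integrable and decay exponentially. The last one belongs to $L^{q'}$, since $2l>n/q$. As $2l+1\le k$, Sobolev's inequality in $t$ gives $\|\K G\|_{Y_\infty}\lesssim\|G\|_{Z_\infty}$. The Picard iterates for \eqref{eq:int} therefore converge in $Y_\infty$ for small $\eps$.
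\end{proof}

\subsection{What is not settled}

For the Riemann--Liouville kernel and $n\ge9$, we make no claim about the powers $p>p_c$ which violate \eqref{eq:reg}. In particular, when $p_c$ itself violates it, we have not proved that $p_c$ is sharp. By Remark~\ref{rem:reg}, this can happen only if $4/(n+1)<\beta<(n-3)/(n-1)$. We also leave open whether $\delta$ can be removed in Theorem~\ref{thm:life}, and the size of $T_\eps$ at $p=p_c$.

\end{document}
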